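\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thmUniv}{Theorem}
\renewcommand{\thethmUniv}{\Alph{thmUniv}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\pQ}{\mathsf{Q}}
\newcommand{\DC}{\mathbb{DC}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\supp}{supp}

\title{The upper bound theorem for indecomposable polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polytope is indecomposable when its only Minkowski summands are its own homothets. In 1987, Smilansky conjectured a value for the largest number of vertices of an indecomposable $d$-polytope with $n$ facets. His conjecture was recently refuted, and the true maximum was known only for $d\le 3$ and for $n\le d+3$. We determine it for all $n$ and $d$: it is McMullen's upper bound minus $\lfloor d/2\rfloor(n-d-1)$.

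More generally, we prove a sharp Upper Bound Theorem for all face numbers of polytopes with a prescribed number of facets and a prescribed dimension of the deformation cone. It follows from an inequality, valid for every polytope, that strengthens McMullen's theorem by the Hilbert function of a subspace arrangement attached to the non-simple vertices.

We construct rational polytopes that attain all the bounds at once, and we characterize the case of equality for $d\ge4$. As an application, we find the largest Euler characteristic of a projective toric variety with given dimension, number of invariant divisors and Picard number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polytope $\pP'$ is a \emph{deformation} of a polytope $\pP\subset\R^d$ if some positive dilate of $\pP$ can be written as a Minkowski sum $\pP'+\pP''$. Taken up to translation, the deformations of $\pP$ form a polyhedral cone, the \emph{deformation cone} $\DC(\pP)$. If $\pP$ has dimension $d$ and $n$ facets, then $1\le\dim\DC(\pP)\le n-d$. The largest value is reached by the simple polytopes. The polytopes that reach the smallest value are called \emph{indecomposable}. Their study goes back to Gale \cite{Gal54}; see \cite{PP25} for the known criteria and for applications.

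McMullen's Upper Bound Theorem \cite{McM70} states that the number $f_j(\pP)$ of $j$-faces of $\pP$ is at most the number $\varphi_j(n,d)$ of $j$-faces of the polar of a cyclic $d$-polytope with $n$ vertices. Only simple polytopes have $\varphi_0(n,d)$ vertices. Indecomposability needs non-simple vertices, so it must cost some faces, and one would like to know how many.

Smilansky \cite{Smi87} proved that an indecomposable $3$-polytope has no more vertices than facets. He conjectured that pyramids are optimal in every dimension, that is, that indecomposable polytopes satisfy
\begin{equation}\label{eq:smilansky}
f_0(\pP)\le 1+\varphi_0(n-1,d-1)
\end{equation}
\cite[Conjecture~6.12]{Smi87}. Padrol and Poullot \cite{PP25} found two counterexamples of dimension $4$ among their new rays of the submodular cone, and left higher dimensions open. Pineda-Villavicencio found three more \cite{Pin26a}. He then used planar Gale diagrams to refute \eqref{eq:smilansky} in every dimension $d\ge4$, and to compute the maximal number of vertices when $n=d+3$ \cite{Pin26b}. To our knowledge, for $d\geq 4$ and larger $n$ no replacement for \eqref{eq:smilansky} has been proposed.

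We solve the problem for all $n$ and $d$, for all face numbers, and for every dimension of the deformation cone. Throughout the paper, $d\ge3$ and $k=\lfloor d/2\rfloor$.

\begin{thmUniv}[Corollary~\ref{cor:upper} and Theorem~\ref{thm:sharp}]\label{thm:A}
Let $n\ge d+1$ and $1\le\rho\le n-d$. Every $d$-polytope $\pP$ with $n$ facets and $\dim\DC(\pP)=\rho$ satisfies
\begin{equation}\label{eq:main}
f_j(\pP)\ \le\ \varphi_j(n,d)-(n-d-\rho)\sum_{i=1}^{k}\binom ij\qquad\text{for all } 0\le j\le d-1 .
\end{equation}
For all such $d$, $n$ and $\rho$, there is a rational polytope that attains equality for every $j$.
\end{thmUniv}

The case $\rho=n-d$ is McMullen's theorem for simple polytopes. The opposite case answers Smilansky's question.

\begin{thmUniv}[Corollary~\ref{cor:smilansky}]\label{thm:B}
The largest number of vertices of an indecomposable $d$-polytope with $n$ facets is
\[
\binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor}+\binom{n-\lfloor d/2\rfloor-1}{\lceil d/2\rceil-1}-\Big\lfloor \frac d2\Big\rfloor(n-d-1).
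\]
\end{thmUniv}

For instance, in dimension $4$ the maximum is $(n^2-7n+20)/2$, while \eqref{eq:smilansky} predicts $2n-5$. In every even dimension $d\ge4$, the conjecture has the wrong order of magnitude.

Our main tool is the \emph{arrangement of vertex relations} of $\pP$. It has one linear subspace for each vertex, formed by the linear relations among the normals of the facets through that vertex. The dimension of its span is known to be $n-d-\dim\DC(\pP)$. We show that its whole Hilbert function $H_\pP$ is subtracted from McMullen's bound.

\begin{thmUniv}[Theorem~\ref{thm:hilbert}]\label{thm:C}
Every $d$-polytope $\pP$ with $n$ facets satisfies
\[
f_j(\pP)\ \le\ \varphi_j(n,d)-\sum_{i=1}^{k}\binom ij H_\pP(i)\qquad\text{for all } 0\le j\le d-1 .
\]
\end{thmUniv}

The following special cases illustrate the statement.
\begin{itemize}
\item If $\pP$ is simple, then $H_\pP(i)=0$ for all $i\geq 1$.
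\item If $\pP$ has a single non-simple vertex, lying on $d+s$ facets, then $H_\pP(i)=\binom{s+i-1}{i}$. This is the polar form of the upper bound for almost simplicial polytopes of Nevo, Pineda-Villavicencio, Ugon and Yost \cite{NPUY20}; see also \cite{AS16}. Theorem~\ref{thm:C} allows any number of non-simple faces, of any dimensions.
\item One always has $H_\pP(i)\ge n-d-\dim\DC(\pP)$ for $i\geq 1$, and this gives \eqref{eq:main}.
\end{itemize}
Theorem~\ref{thm:C} also explains why \eqref{eq:smilansky} fails. A pyramid concentrates all the relations at one vertex, which makes $H_\pP$ as large as possible. It is cheaper to spread them over many vertices. Indeed, for $d\ge4$ we show in Theorem~\ref{thm:equality} that $\pP$ maximizes the number of vertices in Theorem~\ref{thm:A} exactly when any $k$ of its facets meet, it has $n-d-\rho$ non-simple vertices, and each of them has vertex figure $\Delta_k\times\Delta_{d-k-1}$.

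Section~\ref{sec:upper} contains the upper bounds. It starts from Stanley's proof of the Upper Bound Theorem \cite{Sta75}. The new step, Proposition~\ref{prop:key}, uses a splitting argument modeled on the decomposition of pure sheaves on fans \cite{BBFK02,BL03}; we prove what we need directly. Section~\ref{sec:extremal} constructs the extremal polytopes. It relies on degenerate versions of Shemer's sewing \cite{She82} and of the lexicographic liftings of Padrol and Gonska--Padrol \cite{Pad13,GP16}, which were designed for simplicial neighborly polytopes. For $n=d+3$, the vertex bound and examples attaining it are due to Pineda-Villavicencio \cite{Pin26b}. Section~\ref{sec:applications} collects the consequences.

\section{New upper bounds on face numbers}\label{sec:upper}

\subsection{Preliminaries}

\subsubsection{Polytopes}
Let $\pP$ be a $d$-polytope with $n$ facets and with the origin in its interior. Write
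\[
\pP=\{x\in\R^d ~;~ \langle u_i,x\rangle\le1 \text{ for all } i\in[n]\},\qquad \pQ=\conv(u_1,\dots,u_n),
\]
so that $\pQ$ is the polar of $\pP$. We identify each face of $\pQ$ with the set of indices of its vertices. Proper faces include the empty face. The faces of $\pQ$ of dimension $m$ correspond to the faces of $\pP$ of dimension $d-1-m$, and a vertex of $\pP$ is simple if and only if the corresponding facet of $\pQ$ is a simplex.

For $\mu\in\R^n$, let $\mu^+$ and $\mu^-$ be the sets of indices of its positive and negative entries. A \emph{circuit} of a subspace of $\R^n$ is a nonzero vector of it with inclusion-minimal support. There are finitely many circuits up to scaling, and every vector $\mu$ of the subspace is a sum of circuits $\gamma$ with $\gamma^+\subseteq\mu^+$ and $\gamma^-\subseteq\mu^-$ \cite[Lecture~6]{Zie95}. We use two more standard facts; see \cite[Sections~5.4 and~6.1]{Gru03} and \cite[Section~2.4]{DRS10}.

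\begin{lemma}\label{lem:face}
Consider $n$ points in an affine space. A set $G\subseteq[n]$ indexes the points lying on some face of their convex hull if and only if every affine relation $\mu$ among the points with $\mu^+\subseteq G$ is supported on $G$.
\end{lemma}

\begin{lemma}\label{lem:onerelation}
Suppose that the affine relations among the vertices of a polytope are the multiples of a single $\lambda\neq0$. Then $\supp\lambda$ is a face, and the polytope is an iterated pyramid over it. If $\lambda$ has full support, then all proper faces are simplices. The polytope has exactly two triangulations without new vertices. For $B=\lambda^+$ or $B=\lambda^-$, the corresponding triangulation consists of the vertex sets that do not contain $B$. Its $h$-vector has $h_i=1$ for $0\le i<|B|$, and $h_i=0$ otherwise.
\end{lemma}

\subsubsection{Triangulations}
The \emph{$h$-vector} of a pure simplicial complex $K$ of dimension $m$ is defined by $\sum_{\sigma\in K}z^{m+1-|\sigma|}=\sum_i h_i(K)(1+z)^{m+1-i}$. If $K$ is a sphere, then $h_i(K)=h_{m+1-i}(K)$. If $K$ is a ball, then \cite[Section~II.7]{Sta96}
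\begin{equation}\label{eq:ball}
\sum_{\sigma\in K\smallsetminus\partial K}z^{m+1-|\sigma|}=\sum_i h_i(K)(1+z)^i .
\end{equation}
We set $f_\pP(z)=\sum_{j=0}^d f_j(\pP)z^j$, with $f_d(\pP)=1$. For the polar of a cyclic polytope this polynomial is \cite[Section~8.4]{Zie95}
\begin{equation}\label{eq:cyclic}
\Phi_{n,d}(z)=\sum_{i=0}^d c_i(1+z)^i,\qquad\text{where}\quad c_i=c_{d-i}=\binom{n-d+i-1}{i}\ \text{ for } 0\le i\le k .
\end{equation}

By a \emph{triangulation} of $\partial\pQ$ we mean a simplicial complex $T$ on $[n]$ that subdivides the boundary complex of $\pQ$. One is obtained by pulling the vertices in any order. For a proper face $G$, we write $T_G$ for the triangulation induced on $G$. It is a ball if $G\neq\varnothing$.

\subsubsection{Face rings}
Let $S=\R[x_1,\dots,x_n]$. Let $I_T\subseteq S$ be spanned by the monomials whose support is not a simplex of $T$, and let $R=S/I_T$. For a proper face $G$, let $S_G=\R[x_i~;~i\in G]$, and let $R_G$ be the face ring of $T_G$. We identify $R$ and $R_G$ with the spans of the monomials supported on simplices. The quotient maps $\pi\colon S\to R$ and $\pi_G\colon S_G\to R_G$ then erase all other monomials. We write $p|_G$ for the result of setting $x_i=0$ in $p$ for all $i\notin G$. These restrictions are ring homomorphisms and commute with the quotient maps.

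The ring $A=\R[t_1,\dots,t_d]$ acts on all these rings, with $t_j$ acting as multiplication by $\sum_i u_{ij}x_i$, where $u_{ij}$ is the $j$-th coordinate of $u_i$. Let $\mm=(t_1,\dots,t_d)$. On $S_G$ and $R_G$, the action factors through the ring $A_G$ of polynomial functions on the linear span of $\{u_i~;~i\in G\}$. This is a polynomial ring in $\dim G+1$ variables.

The vertices of each simplex of $T$ are linearly independent, so the variables of $A$ and $A_G$ are linear systems of parameters for $R$ and $R_G$. Moreover, balls and spheres are Cohen--Macaulay. This gives the following; see \cite{Sta75} and \cite[Sections~II.3, II.4 and~III.2]{Sta96}.

\begin{lemma}\label{lem:CM}
For every proper face $G$, the ring $R_G$ is a free graded $A_G$-module, and $\dim(R_G/\mm R_G)_i=h_i(T_G)$. Likewise, $\dim(R/\mm R)_i=h_i(T)$.
\end{lemma}

\subsection{The arrangement of vertex relations}

\subsubsection{Definition and examples}
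Let $L=\{\lambda\in\R^n~;~\sum_i\lambda_iu_i=0\}$, a space of dimension $n-d$. For a proper face $G$ of $\pQ$, let $\Rel(G)$ consist of the vectors of $L$ supported on $G$. As $G$ lies in a hyperplane that misses the origin, these are the affine relations among the vertices of $G$.

\begin{definition}
The \emph{arrangement of vertex relations} of $\pP$ is $X(\pP)=\bigcup_F\Rel(F)\subseteq L$, where $F$ runs over the facets of $\pQ$. The \emph{defect} $\delta(\pP)$ is the dimension of its linear span. For $i\ge1$, we let $H_\pP(i)$ be the dimension of the space of functions on $X(\pP)$ given by homogeneous polynomials of degree $i$.
\end{definition}

\begin{example}
If $\pP$ has only one non-simple vertex, and it lies on $d+s$ facets, then $X(\pP)$ is a linear space of dimension $s$. Hence $\delta(\pP)=s$ and $H_\pP(i)=\binom{s+i-1}{i}$. In contrast, if $X(\pP)$ is a union of $s$ linearly independent lines, then $\delta(\pP)=H_\pP(i)=s$ for all $i\geq 1$.
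\end{example}

\subsubsection{Relation to indecomposability}
The next formula is classical \cite{McM73,Mey74,Smi87}.

\begin{lemma}\label{lem:defect}
We have $\dim\DC(\pP)=n-d-\delta(\pP)$.
\end{lemma}

\begin{proof}
The support function of a deformation of $\pP$ is linear on the cone over each facet $F$ of $\pQ$. It is therefore determined by the vector $b\in\R^n$ of its values at the $u_i$, and $b$ is orthogonal to $X(\pP)$. Conversely, let $b$ be orthogonal to $X(\pP)$. For each $F$, the system $\langle u_i,x\rangle=1+\varepsilon b_i$, $i\in F$, has a unique solution. So for small $|\varepsilon|$, the inequalities $\langle u_i,x\rangle\le1+\varepsilon b_i$ define a polytope with the normal fan of $\pP$. Thus the support vectors of deformations span $X(\pP)^\perp$, which has dimension $n-\delta(\pP)$. Translations account for $d$ of these dimensions.
\end{proof}

\begin{lemma}\label{lem:hilbert}
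For all $i\ge1$ we have $H_\pP(i)\ge\delta(\pP)$. If $H_\pP(2)=\delta(\pP)$, then $X(\pP)$ is a union of $\delta(\pP)$ linearly independent lines (or the origin, if $\delta(\pP)=0$).
\end{lemma}

\begin{proof}
Choose a basis $\lambda_1,\dots,\lambda_\delta\in X(\pP)$ of the span of $X(\pP)$, and linear forms $\ell_1,\dots,\ell_\delta$ dual to it. Evaluating at the basis shows that $\ell_1^i,\dots,\ell_\delta^i$ are linearly independent on $X(\pP)$.

If $H_\pP(2)=\delta$, then for $a\ne b$ the product $\ell_a\ell_b$ agrees on $X(\pP)$ with a combination of the squares. Evaluating at the basis shows that this combination is zero. So every point of $X(\pP)$ has at most one nonzero coordinate in this basis.
\end{proof}

\subsection{Counting faces through a triangulation}

Fix a triangulation $T$ of $\partial\pQ$, and set $e_i=c_i-h_i(T)$ for $0\le i\le d$. These numbers measure how far $T$ is from being neighborly.

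\begin{lemma}\label{lem:ei}
For $i\le k$, the number $e_i=e_{d-i}$ is the dimension of the space of restrictions to $L$ of the polynomials in $(I_T)_i$. In particular, all $e_i$ are non-negative. They all vanish if and only if every $k$-subset of $[n]$ is a simplex of $T$.
\end{lemma}

\begin{proof}
The quotient $S/\mm S$ is the ring of polynomial functions on $L$, and its part of degree $i\le k$ has dimension $c_i$. Its quotient by the image of $I_T$ is $R/\mm R$, so the first claim follows from Lemma~\ref{lem:CM}. The space $L$ contains a vector with positive entries, because the origin is interior to $\pQ$. Hence no monomial vanishes on $L$, which gives the last claim.
\end{proof}

The difference between $\pP$ and the polar of a cyclic polytope splits into a global part and local parts.

\begin{proposition}\label{prop:loss}
With $G$ running over the non-empty proper faces of $\pQ$, we have
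\begin{equation}\label{eq:loss}
\Phi_{n,d}(z)-f_\pP(z)=\sum_{i=0}^d e_i(1+z)^i+\sum_G z^{d-1-\dim G}\sum_{i\ge1}h_i(T_G)(1+z)^i .
\end{equation}
\end{proposition}

\begin{proof}
Each non-empty simplex of $T$ is interior to exactly one ball $T_G$. By the symmetry of $h(T)$ and by \eqref{eq:ball},
\[
\sum_i h_i(T)(1+z)^i=\sum_{\sigma\in T}z^{d-|\sigma|}=z^d+\sum_G z^{d-1-\dim G}\sum_{i\ge0}h_i(T_G)(1+z)^i .
\]
Since $h_0(T_G)=1$, the terms with $i=0$ on the right add up, together with $z^d$, to $f_\pP(z)$. Subtracting from \eqref{eq:cyclic} gives the claim.
\end{proof}

\begin{example}\label{ex:tradeoff}
Suppose that the only non-simplex facet $F$ of $\pQ$ has a single relation, and that $T_F$ consists of the sets not containing $B$. In the degrees $1\le i<|B|$, this relation contributes to \eqref{eq:loss} through $h_i(T_F)=1$. In the degrees $|B|\le i\le k$ it contributes through $e_i\ge1$, because $\prod_{j\in B}x_j\in I_T$. So it costs at least one unit in each degree from $1$ to $k$, whichever triangulation is chosen.
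\end{example}

\subsection{Compatible sections}

We now show that the trade-off of Example~\ref{ex:tradeoff} is a general phenomenon. The difficulty is that different facets can share both relations and missing simplices. To deal with this, we lift the rings $R_G$ to the rings $S_G$ in a coherent way.

We will twice use the following \emph{gluing} operation. Let $\mathcal K$ be a family of proper faces of $\pQ$ that is closed under taking faces. Let $p_G\in S_G$, for $G\in\mathcal K$, satisfy $p_G|_{G'}=p_{G'}$ whenever $G'\subseteq G$. Then there is a unique polynomial $p$ that restricts to $p_G$ on every $G\in\mathcal K$ and has all its monomials supported in members of $\mathcal K$. Indeed, the coefficient of a monomial can be read in the smallest face that contains its support. If all the $p_G$ are homogeneous of degree $i$, then so is $p$.

\begin{lemma}\label{lem:sections}
There are degree-preserving $A$-linear maps $s_G\colon R_G\to S_G$, one for each proper face $G$ of $\pQ$, such that
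\[
\pi_G(s_G(r))=r\qquad\text{and}\qquad s_G(r)|_{G'}=s_{G'}(r|_{G'})
\]
for all $r\in R_G$ and all faces $G'\subseteq G$.
\end{lemma}

\begin{proof}
We use induction on $\dim G$, starting with the identity of $\R$ for the empty face. By Lemma~\ref{lem:CM}, the module $R_G$ has a homogeneous basis over $A_G$. Let $r$ belong to this basis.

By induction, the polynomials $s_{G'}(r|_{G'})$, for the faces $G'\subsetneq G$, are compatible with restrictions. Let $p$ be their gluing. Let $r^\circ$ be the sum of the terms of $r$ whose support lies in no face $G'\subsetneq G$. We define $s_G(r)=p+r^\circ$.

As $r^\circ|_{G'}=0$, this polynomial restricts to $s_{G'}(r|_{G'})$ on each $G'\subsetneq G$. The polynomial $\pi_G(p)$ is the gluing of the polynomials $\pi_{G'}(s_{G'}(r|_{G'}))=r|_{G'}$, so it equals $r-r^\circ$. Therefore $\pi_G(s_G(r))=r$.

Finally, extend $s_G$ to $R_G$ by $A_G$-linearity. Both identities compare $A$-linear maps and hold on generators, so they hold everywhere.
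\end{proof}

The following inequality is the heart of the proof.

\begin{proposition}\label{prop:key}
For every triangulation $T$ of $\partial\pQ$ and every $1\le i\le k$, we have
\[
H_\pP(i)\ \le\ e_i+\sum_{F\text{ facet of }\pQ}h_i(T_F).
\]
\end{proposition}

\begin{proof}
Let $W$ be the kernel of the linear map
\[
S_i\longrightarrow\bigoplus_F(R_F/\mm R_F)_i,\qquad p\longmapsto\big(\pi(p)|_F\big)_F .
\]
By Lemma~\ref{lem:CM}, its codimension in $S_i$ is at most $\sum_F h_i(T_F)$. It is thus enough to show that the restrictions of the elements of $W$ to $X(\pP)$ form a space of dimension at most $e_i$.

Let $p\in W$ and $r=\pi(p)$. Let $\tilde p\in S_i$ be the gluing of the polynomials $s_G(r|_G)$, over all the proper faces $G$ of $\pQ$. Every simplex of $T$ lies in a proper face, so $\pi(\tilde p)=r$. Hence $p-\tilde p\in(I_T)_i$.

For each facet $F$ we have $r|_F\in\mm R_F$. Since $s_F$ is $A$-linear, we get $\tilde p|_F=s_F(r|_F)\in\mm S_F$. The elements of $\mm S_F$ vanish on $\Rel(F)$, and so does $\tilde p$, because the vectors of $\Rel(F)$ are supported on $F$. Thus $\tilde p$ vanishes on $X(\pP)$.

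We have shown that every $p\in W$ agrees on $X(\pP)$ with an element of $(I_T)_i$. As $X(\pP)\subseteq L$, Lemma~\ref{lem:ei} concludes the proof.
\end{proof}

\subsection{The main upper bound theorem}

We compare polynomials in $z$ coefficient by coefficient.

\begin{theorem}\label{thm:hilbert}
Every $d$-polytope $\pP$ with $n$ facets satisfies
\[
f_\pP(z)+\sum_{i=1}^kH_\pP(i)(1+z)^i\ \le\ \Phi_{n,d}(z).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:CM} and~\ref{lem:ei}, all the terms on the right of \eqref{eq:loss} have non-negative coefficients. Keep only those with $1\le i\le k$, and in the second sum only those in which $G$ is a facet. This gives
\[
\Phi_{n,d}(z)-f_\pP(z)\ \ge\ \sum_{i=1}^k\Big(e_i+\sum_Fh_i(T_F)\Big)(1+z)^i ,
\]
and Proposition~\ref{prop:key} applies to each summand.
\end{proof}

\begin{corollary}\label{cor:upper}
Every $d$-polytope $\pP$ with $n$ facets and $\dim\DC(\pP)=\rho$ satisfies \eqref{eq:main}.
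\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:defect} and~\ref{lem:hilbert}, we have $H_\pP(i)\ge n-d-\rho$ for all $i\geq 1$. Take the coefficient of $z^j$ in Theorem~\ref{thm:hilbert}.
\end{proof}

\subsection{The case of equality}

\begin{definition}\label{def:tight}
A facet $F$ of $\pQ$ is \emph{balanced} if it has $d+1$ vertices and $\Rel(F)$ is spanned by a vector with $d-k$ positive and $k+1$ negative entries. Equivalently, the figure of the corresponding vertex of $\pP$ is combinatorially a product of simplices $\Delta_k\times\Delta_{d-k-1}$. We call $\pP$ \emph{tight} if:
\begin{enumerate}
\item[(T1)] every facet of $\pQ$ is a simplex or is balanced;
\item[(T2)] the relations of the balanced facets are linearly independent;
\item[(T3)] every $k$ vertices of $\pQ$ lie in a common facet.
\end{enumerate}
\end{definition}

Under (T1), condition (T2) says that $\pP$ has exactly $\delta(\pP)$ non-simple vertices. Condition (T3) says that any $k$ facets of $\pP$ meet.

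\begin{theorem}\label{thm:equality}
A tight polytope attains equality in \eqref{eq:main} for every $j$. Conversely, if $d\ge4$ and $\pP$ attains equality in \eqref{eq:main} for $j=0$, then $\pP$ is tight.
\end{theorem}

\begin{proof}
Write $\delta=\delta(\pP)$, and first suppose that $\pP$ is tight. All ridges of $\pQ$ are simplices, so we can triangulate the facets independently. In a balanced facet with relation $\lambda$, we take the sets that do not contain $\lambda^-$. Since $|\lambda^-|=k+1$, condition (T3) shows that every $k$-subset of $[n]$ is a simplex of the resulting triangulation. So all $e_i$ vanish. By Lemma~\ref{lem:onerelation}, the right-hand side of \eqref{eq:loss} is $\delta\sum_{i=1}^k(1+z)^i$, as claimed.

Conversely, suppose that $k\ge2$ and $f_0(\pP)=\varphi_0(n,d)-k\delta$. Theorem~\ref{thm:hilbert} at $z=0$ forces $H_\pP(2)=\delta$. By Lemma~\ref{lem:hilbert}, $X(\pP)$ is the union of the lines spanned by independent vectors $\lambda_1,\dots,\lambda_\delta$. In particular, $\dim\Rel(F)\le1$ for every facet $F$.

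Choose signs so that $B_j=\lambda_j^-$ satisfies $|B_j|\ge|\lambda_j^+|$. By Lemma~\ref{lem:onerelation}, $G_j=\supp\lambda_j$ is a face, of dimension $m_j=|G_j|-2\ge2$. By Lemma~\ref{lem:face}, every face containing $B_j$ contains $G_j$. Therefore the subsets of facets that contain no $B_j$ form a triangulation $T$ of $\partial\pQ$. Let $N_j\ge d-m_j$ be the number of facets containing $G_j$. At $z=0$, equation \eqref{eq:loss} reads
\[
k\delta=\sum_{i=0}^d e_i+\sum_{j=1}^\delta N_j(|B_j|-1).
\]
We have $|B_j|-1\ge\lceil m_j/2\rceil$. If $m_j=d-1$, this is at least $k$. If $2\le m_j\le d-2$, then
\[
N_j(|B_j|-1)\ge(d-m_j)m_j/2\ge d-2\ge k.
\]
It follows that all $e_i$ vanish, and that $N_j(|B_j|-1)=k$ for all $j$. By Lemma~\ref{lem:ei}, every $k$-subset of $[n]$ is a simplex of $T$. This gives (T3), and it also gives $|B_j|\ge k+1$. Hence $N_j=1$ and $|B_j|=k+1$, which means that $G_j$ is a balanced facet. This proves (T1) and (T2).
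\end{proof}

\section{Extremal polytopes}\label{sec:extremal}

We now show that \eqref{eq:main} is sharp. The main task is to find indecomposable tight polytopes, that is, to fit $n-d-1$ independent balanced facets into a polytope $\pQ$ that is otherwise neighborly. We do this in dimension $4$, then raise the dimension, and finally lower the defect.

\subsection{Prelude: Dimension three}

\begin{example}\label{ex:dim3}
Let $0\le\delta\le n-4$. Take a rational pyramid over a $(\delta+3)$-gon, and truncate a simple vertex $n-\delta-4$ times. The result has $n$ facets, $2n-4-\delta$ vertices and $3n-6-\delta$ edges. All vertices other than the apex are simple, so every realization has defect $\delta$. These polytopes attain equality in \eqref{eq:main} for $d=3$.
\end{example}

\subsection{Sewing bipyramids}

In dimension $4$, a balanced facet is a bipyramid over a triangle, and its relation is positive on the two apices. We add vertices one by one, each on the hyperplane of an existing facet.

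Recall the beneath-beyond theorem \cite[Section~5.2]{Gru03}. For a point $v\notin\pQ$, the proper faces of $\conv(\pQ\cup\{v\})$ are:
\begin{itemize}
\item the faces of $\pQ$ that lie in some facet that $v$ is beneath;
\item the polytopes $\conv(G\cup\{v\})$, where $G$ is a proper face of $\pQ$ that either has $v$ in its affine hull, or lies both in a facet that $v$ is beneath and in a facet that $v$ is beyond.
\end{itemize}

\begin{proposition}\label{prop:sewing}
For every $n\ge5$, there is a rational $4$-polytope $\pQ_n$ with vertices $v_1,\dots,v_n$ such that:
\begin{enumerate}
\item[(a)] Its facets are tetrahedra, except for $n-5$ bipyramids over triangles $F_6,\dots,F_n$. The facet $F_j$ contains $v_j$, $v_{j-1}$ and $v_{j-2}$. Its vertex of largest index is $v_j$, and its vertex of smallest index is an apex.
\item[(b)] Any two vertices span an edge, unless they are the two apices of some $F_j$.
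\item[(c)] The vertex $v_n$ is adjacent to all other vertices, the set $\{v_n,v_{n-1},v_{n-2}\}$ is a triangular face, and every vertex lies in a facet that contains $v_n$ and $v_{n-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pQ_5$ be a rational simplex. Given $\pQ_n$, write $x=v_n$, $y=v_{n-1}$ and $z=v_{n-2}$. By (a), the only facet through $x$ that can fail to be a tetrahedron is $F_n$, and it contains $y$ and $z$.

\emph{The new vertex.} The triangle $\{x,y,z\}$ lies in two facets, so it lies in a tetrahedral facet $E=\{x,y,z,a\}$. The other facet $E'$ containing the triangle $\{x,y,a\}$ misses $z$. Hence it is also a tetrahedron, say $E'=\{x,y,a,b\}$. For a small rational $\varepsilon>0$, set
\[
v=v_{n+1}=\frac{x-\varepsilon y+\varepsilon^2a-\varepsilon^3z}{1-\varepsilon+\varepsilon^2-\varepsilon^3},\qquad \pQ_{n+1}=\conv(\pQ_n\cup\{v\}).
\]
Evaluating the facet inequalities of $\pQ_n$ at $v$ shows that $v$ lies:
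\begin{itemize}
\item beneath the facets that miss $x$;
\item beyond the facets that contain $x$ and miss $y$;
\item beneath the facets that contain $x$ and $y$, other than $E$ and $E'$;
\item beyond $E'$, and on the hyperplane of $E$.
\end{itemize}

\emph{Facets.} The point $v$ is beneath all the bipyramids $F_j$, so they remain facets, and it is beyond tetrahedra only. Thus the facets through $v$ are pyramids over triangles, together with $F_{n+1}=\conv(E\cup\{v\})$. The relation
\[
x+\varepsilon^2a=(1-\varepsilon+\varepsilon^2-\varepsilon^3)\,v+\varepsilon y+\varepsilon^3z
\]
shows that $F_{n+1}$ is a bipyramid with apices $x$ and $a$. Its vertex of smallest index is $a$.

\emph{Edges.} We claim that for every vertex $w\notin\{x,a\}$ of $\pQ_n$, the edge $\{x,w\}$ lies both in a facet that $v$ is beyond and in a facet that $v$ is beneath.

If $w=y$, take $E'$ and any facet through $\{x,y\}$ other than $E$ and $E'$. The latter exists because an edge lies in at least three facets.

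Now let $w\ne y$. An edge is the intersection of the facets that contain it, so some facet through $\{x,w\}$ misses $y$, and $v$ is beyond it. By (c), some facet contains $x$, $y$ and $w$. If it is neither $E$ nor $E'$, then $v$ is beneath it. Otherwise $w\in\{z,b\}$, and the triangle $\{x,y,w\}$ lies in a second facet. That facet is neither $E$ nor $E'$, since $z\notin E'$ and $b\notin E$. So $v$ is beneath it, and the claim holds.

Consequently, $\{v,x,w\}$ is a triangular face of $\pQ_{n+1}$ for every $w\notin\{x,a\}$. Moreover, $\{v,a\}$ is an edge of $F_{n+1}$, and $F_{n+1}$ contains $v$, $x$ and $a$. In particular all the old vertices remain vertices, and (a) and (c) hold for $\pQ_{n+1}$. Finally, every edge of $\pQ_n$ that misses $x$ lies in a facet that misses $x$, so it remains an edge. The only edge lost is therefore $\{x,a\}$, which proves (b).
\end{proof}

\begin{example}
The polytope $\pQ_7$ has two bipyramids and eight tetrahedra as facets. Its polar is indecomposable, with $f$-vector $(10,22,19,7)$. The polar of the cyclic polytope has $f$-vector $(14,28,21,7)$.
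\end{example}

\subsection{Lexicographic liftings}

To raise the dimension, it is convenient to record only the space of affine relations.

\begin{definition}
Let $k\ge2$, $r\ge0$ and $n=2k+1+r$. A \emph{$(k,r)$-system} is a subspace $\Lambda\subseteq\R^n$ with a rational basis $\lambda_1,\dots,\lambda_r$ such that:
\begin{enumerate}
\item[(S1)] each $\lambda_j$ has exactly $k$ positive and $k+1$ negative entries;
\item[(S2)] every nonzero vector of $\Lambda$ with at most $k$ positive entries is a positive multiple of some $\lambda_j$;
\item[(S3)] the last nonzero entry of each $\lambda_j$ is positive.
\end{enumerate}
\end{definition}

Each $\lambda_j$ is a circuit of $\Lambda$. Indeed, a nonzero vector with at most $2k$ nonzero entries has, up to sign, at most $k$ positive entries, and (S1) and (S2) exclude this.

\begin{lemma}\label{lem:base}
The affine relations among the vertices of $\pQ_{r+5}$, listed by decreasing index, form a $(2,r)$-system.
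\end{lemma}

\begin{proof}
Let $\lambda_j$ be a rational relation of $F_{j+5}$ that is positive on its apices. It involves $v_{j+5}$, which none of $\lambda_1,\dots,\lambda_{j-1}$ does. So these $r$ vectors are independent, and form a basis. Conditions (S1) and (S3) follow from Proposition~\ref{prop:sewing}(a).

Let $\mu\neq0$ be a relation with $|\mu^+|\le2$. By Lemma~\ref{lem:face}, the set $\mu^+$ is not a face. By Proposition~\ref{prop:sewing}(b), it is the pair of apices of some $F_{j+5}$. By Lemma~\ref{lem:face} again, $\mu$ is supported on this facet, so it is a positive multiple of $\lambda_j$.
\end{proof}

Condition (S3) is what makes the next step work.

\begin{proposition}\label{prop:lift}
Let $\Lambda\subseteq\R^n$ be a $(k,r)$-system and let $M$ be a large integer. For $\mu\in\Lambda$, set
\[
\alpha(\mu)=-\sum_{i=1}^n iM^i\mu_i,\qquad\beta(\mu)=\sum_{i=1}^nM^i\mu_i,\qquad\widehat\mu=\big(\alpha(\mu),\beta(\mu),\mu\big)\in\R^{n+2}.
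\]
Then $\widehat\Lambda=\{\widehat\mu~;~\mu\in\Lambda\}$, with basis $\widehat\lambda_1,\dots,\widehat\lambda_r$, is a $(k+1,r)$-system. Moreover, the first entry of every $\widehat\lambda_j$ is negative.
\end{proposition}

\begin{proof}
Note that $\alpha(\mu)+t\beta(\mu)=\sum_i(t-i)M^i\mu_i$. Up to scaling, $\Lambda$ has finitely many circuits. So for $M$ large, the following holds for every circuit $\gamma$, whose last nonzero entry we call $\gamma_l$:
\begin{itemize}
\item $-\alpha(\gamma)$ and $\beta(\gamma)$ have the sign of $\gamma_l$;
\item $\alpha(\gamma)+t\beta(\gamma)$ has the sign of $(t-l)\gamma_l$, for each $t\in\{\frac32,\frac52,\dots,n+\frac12\}$.
\end{itemize}
By (S3), we get $\alpha(\lambda_j)<0<\beta(\lambda_j)$. This gives (S1) and (S3) for $\widehat\Lambda$, as well as the last assertion.

To check (S2), let $\mu\ne0$ be such that $\widehat\mu$ has at most $k+1$ positive entries. If $|\mu^+|\le k$, then $\mu$ is a positive multiple of some $\lambda_j$, and we are done. Otherwise $|\mu^+|=k+1$, and $\alpha(\mu)\le0$ and $\beta(\mu)\le0$. We show that this is impossible.

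Let $i=\max\mu^+$ and $t=i+\frac12$. Write $\mu$ as a sum of circuits $\gamma$ with $\gamma^+\subseteq\mu^+$ and $\gamma^-\subseteq\mu^-$. Consider one of them, with last nonzero entry $\gamma_l$.
\begin{itemize}
\item If $l>i$, then $\gamma_l<0$ and $t-l<0$.
\item If $l=i$, then $\gamma_l>0$ and $t-l>0$.
\item If $l<i$, then $\gamma^+\subseteq\mu^+\smallsetminus\{i\}$ has at most $k$ elements. By (S2) and (S3) for $\Lambda$ we get $\gamma_l>0$, and again $t-l>0$.
\end{itemize}
In all cases $\alpha(\gamma)+t\beta(\gamma)>0$. Summing gives $\alpha(\mu)+t\beta(\mu)>0$, a contradiction.
\end{proof}

It remains to go back from systems to polytopes.

\begin{lemma}\label{lem:realize}
After a positive rescaling of the coordinates, a $(k,r)$-system $\Lambda$ is the space of affine relations among the vertices of a rational $2k$-polytope $\pQ$. Its non-simplex facets are the $r$ balanced facets $\supp\lambda_j$. Every set of at most $k$ vertices, other than the sets $\lambda_j^+$, is a face. In particular, the polar of $\pQ$ is tight, with defect $r$.
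\end{lemma}

\begin{proof}
By (S1) and (S2), every nonzero vector of $\Lambda$ has a positive entry, and hence also a negative one. By Gordan's theorem, $\Lambda$ is orthogonal to a rational vector with positive entries. Rescale the coordinates so that this vector is $(1,\dots,1)$. Then $\Lambda$ is the space of affine relations of $n$ rational points that affinely span $\R^{2k}$. Let $\pQ$ be their convex hull.

If $|G|\le k$ and $G$ is none of the sets $\lambda_j^+$, then no nonzero $\mu\in\Lambda$ has $\mu^+\subseteq G$. So $G$ is a face by Lemma~\ref{lem:face}. As $k\ge2$, the $n$ points are distinct vertices.

Let $F=\supp\lambda_j$, and let $\mu\in\Lambda$ satisfy $\mu^+\subseteq F$. For all large $c$, the vector $\mu+c\lambda_j$ has positive part $\lambda_j^+$, so it is a multiple of a basis vector. Two different values of $c$ give multiples of the same $\lambda_l$. Subtracting shows that $l=j$, so $\mu$ is a multiple of $\lambda_j$. Hence $F$ is a face, with $2k+1$ vertices and a single relation. It is therefore a balanced facet.

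Finally, any non-simplex facet supports a circuit with at most $2k+1$ nonzero entries. Up to sign, this circuit has at most $k$ positive entries. So the facet contains some $\supp\lambda_j$, and is equal to it.
\end{proof}

\subsection{All dimensions and all defects}

The defect of a tight polytope can be lowered by translating its facets.

\begin{lemma}\label{lem:resolve}
Let $\pP$ be a rational tight $d$-polytope with $n$ facets, whose polar has the balanced facets $F_1,\dots,F_r$. For each $0\le\delta\le r$, there is a rational tight $d$-polytope with $n$ facets whose polar has exactly the balanced facets $F_1,\dots,F_\delta$, as subsets of $[n]$.
\end{lemma}

\begin{proof}
Let $\lambda_j$ be the relation of $F_j$, with $|\lambda_j^-|=k+1$. By (T2), there is a rational vector $b$ with $\langle b,\lambda_j\rangle=0$ for $j\le\delta$, and $\langle b,\lambda_j\rangle<0$ for $j>\delta$. For a small rational $\varepsilon>0$, let
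\[
\pP'=\{x\in\R^d~;~\langle u_i,x\rangle\le1+\varepsilon b_i\text{ for all }i\in[n]\}.
\]
The normal fan of $\pP'$ is obtained from that of $\pP$ by replacing each maximal cone by its regular subdivision with heights $b$ \cite[Sections~2.3 and~9.5]{DRS10}. The simplicial cones, and the cones over $F_1,\dots,F_\delta$, are unchanged. For $j>\delta$, the cone over $F_j$ is triangulated by the sets that do not contain $\lambda_j^-$, and these include all $k$-subsets of $F_j$. So (T1) and (T3) hold for $\pP'$. The remaining relations only change by a common positive rescaling of the coordinates, so (T2) holds too.
\end{proof}

\begin{theorem}\label{thm:sharp}
For all $d\ge3$, $n\ge d+1$ and $1\le\rho\le n-d$, there is a rational $d$-polytope $\pP$ with $n$ facets and $\dim\DC(\pP)=\rho$ that attains equality in \eqref{eq:main} for every $j$. Moreover, $\pP$ can be chosen so that every combinatorially equivalent polytope has a deformation cone of dimension $\rho$.
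\end{theorem}

\begin{proof}
The case $d=3$ is Example~\ref{ex:dim3}. Let $d\ge4$ and $r=n-d-1$. We first construct a tight polytope of defect $r$.

If $d=2k$, apply Proposition~\ref{prop:lift} $k-2$ times to the system of Lemma~\ref{lem:base}. This gives a $(k,r)$-system, and Lemma~\ref{lem:realize} provides the polytope.

If $d=2k+1$, apply Proposition~\ref{prop:lift} $k-1\ge1$ times. This gives a $(k+1,r)$-system, with basis $\lambda_1,\dots,\lambda_r$, in which every $\lambda_j$ has a negative first entry. Let $\pQ'$ be the $(d+1)$-polytope with $n+1$ vertices given by Lemma~\ref{lem:realize}, and let $p$ be its first vertex. As $p$ belongs to no $\lambda_j^+$, every set of at most $k+1$ vertices that contains $p$ is a face of $\pQ'$. Hence the vertex figure $\pQ$ of $\pQ'$ at $p$, which we can take rational, is a $d$-polytope with $n$ vertices that satisfies (T3). Its non-simplex facets come from the $r$ balanced facets of $\pQ'$, all of which contain $p$. Up to a positive rescaling of the coordinates, their relations are obtained from the $\lambda_j$ by deleting the first entry. They have $k+1$ entries of each sign, so (T1) holds.

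In both cases, the $j$-th relation involves the index of the original vertex $v_{j+5}$, and no earlier relation does. This gives (T2). So the polar of $\pQ$, with respect to a rational interior point, is tight with defect $r$.

Now apply Lemma~\ref{lem:resolve} with $\delta=n-d-\rho$. The resulting polytope $\pP$ has $\dim\DC(\pP)=\rho$ by Lemma~\ref{lem:defect}, and attains equality by Theorem~\ref{thm:equality}.

Finally, in any realization of the combinatorial type of $\pP$, each of the $\delta$ non-simplex facets of the polar is balanced, so it has a single relation, of full support. Each of these supports contains an index absent from the previous ones. The relations are therefore independent, and the defect is $\delta$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Smilansky's problem}

\begin{corollary}\label{cor:smilansky}
Let $r=n-d-1\ge0$. The largest number of vertices of an indecomposable $d$-polytope with $n$ facets is
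\[
\varphi_0(n,d)-kr\ =\ 1+\varphi_0(n-1,d-1)+\sum_{i\ge2}\binom ri\binom ki .
\]
It is attained by a polytope all of whose realizations are indecomposable. In particular, Smilansky's bound \eqref{eq:smilansky} is valid for $(n,d)$ if and only if $d=3$ or $n\le d+2$.
\end{corollary}

\begin{proof}
The left-hand side is given by Corollary~\ref{cor:upper} and Theorem~\ref{thm:sharp} with $\rho=1$. By \eqref{eq:cyclic}, we have $\varphi_0(n,d)-\varphi_0(n-1,d-1)=\binom{r+k}{k}$. By Vandermonde's identity, this equals $1+kr+\sum_{i\ge2}\binom ri\binom ki$. The last sum vanishes exactly when $k\le1$ or $r\le1$.
\end{proof}

Theorem~\ref{thm:B} follows by inserting the usual formula for $\varphi_0(n,d)$. For $r=2$ the excess over \eqref{eq:smilansky} is $\binom k2$, in agreement with \cite{Pin26b}. For fixed $d\ge4$ and $n\to\infty$, the maximum is asymptotic to $\varphi_0(n,d)$. Its ratio to Smilansky's bound tends to $2$ for odd $d$, and is asymptotic to $n/d$ for even $d$.

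Read in the other direction, Corollary~\ref{cor:upper} is a decomposability criterion that uses only the numbers of vertices and facets.

\begin{corollary}
Every $d$-polytope $\pP$ with $n$ facets satisfies
\[
\dim\DC(\pP)\ \ge\ n-d-\Big\lfloor\frac{\varphi_0(n,d)-f_0(\pP)}{k}\Big\rfloor .
\]
\end{corollary}

For $d=3$, this is the bound $\dim\DC(\pP)\ge f_0(\pP)-n+1$, which contains Smilansky's theorem.

\subsection{Toric varieties}

Let $Y$ be the complex projective toric variety of a rational polytope $\pP$. The invariant prime divisors of $Y$ correspond to the facets of $\pP$. Its topological Euler characteristic is $f_0(\pP)$, and its Picard number is $\dim\DC(\pP)$ \cite[Chapters~4, 6 and~12]{CLS11}. Since our extremal polytopes are rational, Theorem~\ref{thm:A} gives the following.

\begin{corollary}
Let $d\geq 3$ and $1\le\rho\le n-d$. The largest Euler characteristic of a projective toric variety of dimension $d$, with $n$ invariant prime divisors and Picard number $\rho$, is $\varphi_0(n,d)-\lfloor d/2\rfloor(n-d-\rho)$.
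\end{corollary}

The counterexamples of \cite{PP25} are deformed permutahedra. Our construction does not control edge directions, so it leaves open the analogous problem for the rays of the submodular cone.

\begin{question}
What is the largest number of vertices of an indecomposable deformation of the permutahedron in $\R^N$? Is it $(1-o(1))\,N!$?
\end{question}

\begin{thebibliography}{BBFK02}

\bibitem[AS16]{AS16} K.~Adiprasito and R.~Sanyal. Relative Stanley--Reisner theory and upper bound theorems for Minkowski sums. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 124:99--163, 2016.

\bibitem[BBFK02]{BBFK02} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, and L.~Kaup. Combinatorial intersection cohomology for fans. \emph{Tohoku Math. J.}, 54:1--41, 2002.

\bibitem[BL03]{BL03} P.~Bressler and V.~A.~Lunts. Intersection cohomology on nonrational polytopes. \emph{Compositio Math.}, 135:245--278, 2003.

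\bibitem[CLS11]{CLS11} D.~Cox, J.~Little, and H.~Schenck. \emph{Toric Varieties}. American Mathematical Society, 2011.

\bibitem[DRS10]{DRS10} J.~A.~De~Loera, J.~Rambau, and F.~Santos. \emph{Triangulations}. Springer, 2010.

\bibitem[Gal54]{Gal54} D.~Gale. Irreducible convex sets. In \emph{Proc. International Congress of Mathematicians, Amsterdam}, volume~2, pages 217--218, 1954.

\bibitem[GP16]{GP16} B.~Gonska and A.~Padrol. Neighborly inscribed polytopes and Delaunay triangulations. \emph{Adv. Geom.}, 16:349--360, 2016.

\bibitem[Gr\"u03]{Gru03} B.~Gr\"unbaum. \emph{Convex Polytopes}. Springer, second edition, 2003.

\bibitem[McM70]{McM70} P.~McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika}, 17:179--184, 1970.

\bibitem[McM73]{McM73} P.~McMullen. Representations of polytopes and polyhedral sets. \emph{Geom. Dedicata}, 2:83--99, 1973.

\bibitem[Mey74]{Mey74} W.~Meyer. Indecomposable polytopes. \emph{Trans. Amer. Math. Soc.}, 190:77--86, 1974.

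\bibitem[NPUY20]{NPUY20} E.~Nevo, G.~Pineda-Villavicencio, J.~Ugon, and D.~Yost. Almost simplicial polytopes: the lower and upper bound theorems. \emph{Canad. J. Math.}, 72:537--556, 2020.

\bibitem[Pad13]{Pad13} A.~Padrol. Many neighborly polytopes and oriented matroids. \emph{Discrete Comput. Geom.}, 50:865--902, 2013.

\bibitem[PP25]{PP25} A.~Padrol and G.~Poullot. The graph of implicit edge dependencies for indecomposability and beyond. arXiv:2512.05307, 2025.

\bibitem[Pin26a]{Pin26a} G.~Pineda-Villavicencio. Indecomposable polytopes with decomposable faces. arXiv:2612.14887, 2026.

\bibitem[Pin26b]{Pin26b} G.~Pineda-Villavicencio. Sharp vertex counts for counterexamples to Smilansky's vertex--facet conjecture. arXiv:2612.35863, 2026.

\bibitem[She82]{She82} I.~Shemer. Neighborly polytopes. \emph{Israel J. Math.}, 43:291--314, 1982.

\bibitem[Smi87]{Smi87} Z.~Smilansky. Decomposability of polytopes and polyhedra. \emph{Geom. Dedicata}, 24:29--49, 1987.

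\bibitem[Sta75]{Sta75} R.~P.~Stanley. The upper bound conjecture and Cohen--Macaulay rings. \emph{Studies in Appl. Math.}, 54:135--142, 1975.

\bibitem[Sta96]{Sta96} R.~P.~Stanley. \emph{Combinatorics and Commutative Algebra}. Birkh\"auser, second edition, 1996.

\bibitem[Zie95]{Zie95} G.~M.~Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}

\end{document}
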